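\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem*{question}{Question}

\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\lc}{lc}

\title{Essential dimension of Witt equivalent quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic zero. Serre asked whether Witt equivalent quadratic forms over an extension of $k$ have the same essential dimension. We show that the answer is negative. For every $d\geq 3$ we construct a form of essential dimension $d+1$ whose sum with a hyperbolic plane has essential dimension $d$. No such form exists for $d\leq 2$. We also show that the difference is unbounded: a form of essential dimension $d$ may have an anisotropic part of essential dimension at least $2d-O(\log d)$.
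\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic zero, let $K/k$ be a field extension, and let $q$ be a non-degenerate quadratic form over $K$. We say that $q$ is \emph{defined over} an intermediate field $k\subseteq L\subseteq K$ if $q\cong\rho_K$ for some form $\rho$ over $L$. The \emph{essential dimension} $\ed_k q$ is the least transcendence degree over $k$ of such a field.

A diagonalization of $q$ shows that $\ed_k q\leq\dim q$, and equality holds for the generic form \cite{reichstein2000}. The generic form with trivial discriminant and Clifford invariant was treated by Chernousov and Merkurjev \cite{chernousovmerkurjev}. Much less is known about individual forms.

Let $\HH=\ang{1,-1}$ be the hyperbolic plane. Every field of definition for $q$ is one for $q\perp\HH$, so $\ed_k(q\perp\HH)\leq\ed_k q$. By Witt cancellation, $q\perp\HH$ determines $q$, and one may expect the two forms to require the same number of parameters. This is a question of Serre, recorded among the open problems in Reichstein's ICM address \cite[\S 7.4]{reichsteinicm}.

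\begin{question}
Do Witt equivalent quadratic forms have the same essential dimension? Equivalently, is $\ed_k(q\perp\HH)=\ed_k q$ for every $q$?
\end{question}

The analogous statement for central simple algebras is false; see \cite[\S 7.4]{reichsteinicm}. For quadratic forms, the closest earlier work that we know of is that of Brosnan, Reichstein and Vistoli \cite{brv}. In their study of Pfister numbers, they bound from above the drop in essential dimension caused by adding hyperbolic planes.

Our first theorem answers the question, and determines the essential dimensions in which counterexamples occur. It combines Propositions \ref{upper} and \ref{gapone}.

\begin{thm}\label{main1}
Let $k$ be an algebraically closed field of characteristic zero.
\begin{enumerate}[label=(\alph*)]
\item If $q$ and $q'$ are Witt equivalent and $\ed_k q'\leq 2$, then $\ed_k q=\ed_k q'$.
\item For every $d\geq 3$, there exists an anisotropic form $q$ of dimension $d+3$ over a finitely generated extension of $k$ such that
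\[\ed_k(q\perp\HH)=d,\qquad \ed_k q=d+1.\]
\end{enumerate}
\end{thm}

Thus a $6$-dimensional form of essential dimension $4$ can be Witt equivalent to an $8$-dimensional form of essential dimension $3$. If we allow several hyperbolic planes, almost half of the parameters may disappear.

\begin{thm}\label{main2}
Let $k$ be an algebraically closed field of characteristic zero. For every $d\geq 1$, there exists a form $q'$ over a finitely generated extension of $k$, with anisotropic part $q$, such that
\[\ed_k q'=d,\qquad \ed_k q\geq 2d-2\log_2 d-5.\]
\end{thm}

We add a few comments on the statements and on their proofs.

\begin{enumerate}[label=(\roman*)]
\item The difficulty comes from the assumption that $k$ is algebraically closed. Let $\varphi$ be an anisotropic $4$-dimensional form of non-trivial discriminant over a field $K_0$. By a theorem of Knebusch \cite[Theorem 7.13]{knebusch}, the anisotropic part of $\varphi$ over the function field of its quadric is not defined over $K_0$. This gives a counterexample with base field $K_0$. However, when $K_0$ is a function field over $k$, a field of definition over $k$ need not contain $K_0$.

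\item To overcome this, we add square classes to our forms which force every small field of definition to be tied to $K_0$; see Section \ref{squares}. The field $K_0$ then plays the role of a field of moduli, and we estimate separately its transcendence degree and the essential dimension over it. For coherent sheaves and for representations of algebras, where a field of moduli always exists, this decomposition is used in \cite{bdh} and \cite[Lemma 4.1]{scavia}.

\item Our use of square classes is related to the theory of strongly incompressible varieties \cite{garciaarmas}. For Theorem \ref{main2} we rely on a bound of Koll\'ar and Zhuang for abelian groups acting on rationally connected varieties, which they applied to the essential dimension of isogenies \cite{kollarzhuang}. The lower bound over $K_0$ is obtained by moving along a path of valuations; see Section \ref{binary}.

\item The examples are defined over finitely generated extensions of $\Q$, and essential dimension does not increase when the base field is extended. Therefore Theorem \ref{main1}(b) and Theorem \ref{main2} hold over every base field of characteristic zero. The arguments of Section \ref{squares} do not apply in positive characteristic.

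\item If $\ed_k q'=d\geq 2$, every form Witt equivalent to $q'$ has essential dimension at most $2^d-2$; see Proposition \ref{upper}. We do not know whether a bound linear in $d$ holds.
\end{enumerate}

\subsection*{Notational conventions}
From now on $k$ is algebraically closed of characteristic zero. All fields contain $k$, all valuations are trivial on $k$, and all quadratic forms are non-degenerate. We say that the square class of $a\in K^\times$ is defined over a subfield $L$ if the form $\ang{a}$ is, that is, if $a\in L^\times K^{\times 2}$. For $c\in K^\times$, we write $N_c(K)$ for the group of non-zero elements of the form $y^2-cy'^2$, with $y,y'\in K$.

We denote by $e_1,\dots,e_r$ the standard basis of $\Z^r$ and of $(\Z/2)^r$. If $a_1,\dots,a_r\in K^\times$ and $\nu\in\Z^r$, we set $a^\nu=\prod a_i^{\nu_i}$. We use the same notation for $\nu\in(\Z/2)^r$, lifting the coordinates to $\{0,1\}$.

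\section{Preliminaries on residue forms}\label{residues}

Let $v$ be a valuation on a field $K$, with residue field $\kappa$ and value group $\Z^r$, ordered in some way. If $L$ is a subfield of $K$, we write $\overline{L}\subseteq\kappa$ for its residue field. If $v$ is trivial on a subfield $F$ of $L$, Abhyankar's inequality states that
\begin{equation}\label{abhyankar}
\trdeg_F\overline{L}+\operatorname{rank}v(L^\times)\leq\trdeg_F L.
\end{equation}
Choose $\pi_1,\dots,\pi_r\in K^\times$ with $v(\pi_i)=e_i$. The \emph{leading coefficient} of $a\in K^\times$ is the residue of $a\pi^{-v(a)}$. This defines a homomorphism $\lc:K^\times\to\kappa^\times$.

\begin{lemma}\label{norms}
Let $c\in K$ be a unit whose residue $\overline{c}$ is not a square. If $a\in N_c(K)$, then $v(a)\in 2\Z^r$ and $\lc(a)\in N_{\overline{c}}(\kappa)$.
\end{lemma}

\begin{proof}
Write $a=f^2(y^2-cy'^2)$, where $y$ and $y'$ lie in the valuation ring and one of them is $1$. Since $\overline{c}$ is not a square, $y^2-cy'^2$ is a unit.
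\end{proof}

Assume now that $\Z^r$ is ordered lexicographically. For every $\nu\in(\Z/2)^r$ there is an additive map of Witt groups $\partial_\nu:W(K)\to W(\kappa)$, sending $\ang{a}$ to $\ang{\lc(a)}$ if $v(a)\equiv\nu \pmod 2$, and to $0$ otherwise. It is obtained by iterating the residue maps of a discrete valuation; see \cite[Chapter VI, \S 1]{lam}. The anisotropic representatives $q_\nu$ of the classes $\partial_\nu q$ are the \emph{residue forms} of $q$. If their dimensions add up to $\dim q$, then $q$ is anisotropic.

The following lemma is a variant of a standard argument for bounding essential dimension from below; compare \cite{chernousovserre}.

\begin{lemma}\label{descent}
Let $q$ be a form over $K$ which is defined over $L$. Assume that the $\nu$ such that $q_\nu\neq 0$ generate $(\Z/2)^r$.
\begin{enumerate}[label=(\alph*)]
\item We have $\trdeg_k\overline{L}\leq\trdeg_k L-r$.
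\item There exist $\epsilon_1,\dots,\epsilon_r\in\kappa^\times$ such that, for every $\nu$, the form $\epsilon^\nu q_\nu$ is Witt equivalent to a form defined over $\overline{L}$.
\item If $\sum\dim q_\nu=\dim q$, the $\epsilon_i$ may be chosen so that every $\epsilon^\nu q_\nu$ is defined over $\overline{L}$. In particular, $q_0$ is defined over $\overline{L}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $q\cong\ang{a_1,\dots,a_n}$ with $a_j\in L^\times$, and set $\Gamma=v(L^\times)$. By assumption, $\Gamma$ surjects onto $(\Z/2)^r$. Thus $\Gamma$ has finite odd index in $\Z^r$. This gives (a), by (\ref{abhyankar}), and shows that $\Gamma\cap 2\Z^r=2\Gamma$.

Choose $\zeta_i\in L^\times$ with $v(\zeta_i)\equiv e_i\pmod 2$, and set $\epsilon_i=\lc(\zeta_i)$. After multiplying the $a_j$ by squares in $L$, we may assume that $a_j=\zeta^{\nu(j)}u_j$, where $\nu(j)\in(\Z/2)^r$ and $u_j\in L$ is a unit. Let $\rho_\nu$ be the diagonal form over $\overline{L}$ whose entries are the residues of those $u_j$ for which $\nu(j)=\nu$. Then $\epsilon^\nu(\rho_\nu)_\kappa$ represents $\partial_\nu q$, which proves (b).

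In particular $\dim\rho_\nu\geq\dim q_\nu$. Since $\sum\dim\rho_\nu=\dim q$, under the assumption of (c) all these inequalities are equalities. Hence $\epsilon^\nu q_\nu\cong(\rho_\nu)_\kappa$.
\end{proof}

We will mostly apply the lemma in the following situation. Given anisotropic forms $q_\nu$ over a field $K$, indexed by $\nu\in(\Z/2)^r$, consider the form
\begin{equation}\label{package}
q=\mathop{\perp}_{\nu}z^\nu q_\nu
\end{equation}
over the rational function field $K(z_1,\dots,z_r)$. The lexicographic valuation has residue field $K$, and the residue forms of $q$ are the $q_\nu$. In particular, $q$ is anisotropic.

\section{Binary forms with constant Witt class}\label{binary}

In this section we construct binary forms whose Witt classes come from a field $K_0$, but which require many additional parameters over $K_0$.

Let $F$ be a field, let $K_0=F(t_1,\dots,t_m)$ be a rational function field, and let $J=J_1\sqcup\dots\sqcup J_m$ be a finite set. For every $j\in J_i$ fix polynomials $b_j,b'_j\in F[t_i]$, with non-zero constant terms $\beta_j,\beta'_j$. We assume that the classes of the $2|J|$ elements $\beta_j,\beta'_j$ are linearly independent in $F^\times/F^{\times 2}$. Set
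\[c_j=b_jb'_j,\qquad A_j=u_j^2-b_jw_j^2,\qquad B_j=u_j'^2-b'_jw_j'^2,\]
where $u_j,w_j,u'_j,w'_j$ are variables. Let $X$ be the affine $K_0$-variety given by
\begin{equation}\label{variety}
A_jB_j=t_i\qquad(1\leq i\leq m,\ j\in J_i),
\end{equation}
and let $K=K_0(X)$. Over an algebraic closure of $K_0$, the variety $X$ is isomorphic to a torus. Thus $X$ is geometrically rational, and $K_0$ is algebraically closed in $K$.

For $j\in J_i$, consider the forms
\[\varphi_j=\ang{1,-b_j,-t_i,t_ib'_j}\ \text{ over }K_0,\qquad \psi_j=A_j\ang{-b_j,b'_j}\ \text{ over }K.\]
The form $\psi_j$ is anisotropic, because $c_j$ is not a square in $K$. Over $K$ we have $\ang{1,-b_j}\cong A_j\ang{1,-b_j}$ and $\ang{1,-b'_j}\cong B_j\ang{1,-b'_j}$. By (\ref{variety}), it follows that
\begin{equation}\label{witt}
(\varphi_j)_K\cong A_j\ang{1,-b_j,-1,b'_j}\cong\psi_j\perp\HH.
\end{equation}

\begin{prop}\label{path}
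Let $n\geq 0$, and assume that $|J_i|>n+m-i$ for every $i$. Let $K'/K$ be a finitely generated purely transcendental extension, let $K_0\subseteq L\subseteq K'$ be an intermediate field, and let $\Sigma\subseteq K'^\times$ be a subgroup generated by $n$ elements. If
\begin{equation}\label{hypothesis}
A_j\in L^\times\cdot\Sigma\cdot N_{c_j}(K')\qquad\text{for every }j\in J,
\end{equation}
then $\trdeg_{K_0}L\geq m$.
\end{prop}

We will only use the case $n=0$ and $K'=K$, but the induction requires the general statement.

\begin{proof}
We argue by induction on $m$, the case $m=0$ being trivial. Set $t=t_m$ and $K_1=F(t_1,\dots,t_{m-1})$. We will find a valuation on $K'$, trivial on $K_1$, whose restriction to $L$ has a value group of rank $2$.

The group $\Sigma/\Sigma^2$ is an $\mathbb{F}_2$-vector space of dimension at most $n$, and $|J_m|>n$. By (\ref{hypothesis}), there exist a non-empty subset $S\subseteq J_m$ and an element $g\in L^\times$ such that
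\begin{equation}\label{elementg}
g\in\prod_{j\in S}A_jN_{c_j}(K').
\end{equation}
Fix $j_0\in S$, and write $A=A_{j_0}$ and $B=B_{j_0}$.

Let $X_1$ be the $K_1$-variety defined by the equations (\ref{variety}) for $i<m$. There is a purely transcendental extension $K''$ of $K_1(X_1)$ such that $K'$ is the fraction field of
\[R=K''[t,u_j,w_j,u'_j,w'_j:j\in J_m]/(A_jB_j-t:j\in J_m).\]
The ring $R$ is flat over $K''[t]$ with integral generic fiber, so it is a domain of dimension $3|J_m|+1$. Let $\mathfrak p\subseteq R$ be generated by $A$ and by the $B_j$, $j\in J_m$. It contains $t$, and $R/\mathfrak p$ is defined by the equations
\[u_{j_0}^2=\beta_{j_0}w_{j_0}^2,\qquad u_j'^2=\beta'_jw_j'^2\quad(j\in J_m).\]
Since $F$ is algebraically closed in $K''$, our independence assumption implies that $\mathfrak p$ is a prime ideal of height $2$. Its residue field $\kappa$ is purely transcendental over $K''F'$, where
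\[F'=F\big(\sqrt{\beta_{j_0}},\ \sqrt{\beta'_j}:j\in J_m\big).\]
In the local ring $\mathcal O=R_{\mathfrak p}$ the elements $A_j$, $j\neq j_0$, are units, and $B_j=AB/A_j$ for $j\in J_m$. Therefore $\mathcal O$ is a regular local ring of dimension $2$, with parameters $A$ and $B$.

Let $v_0$ and $v_1$ be the $A$-adic and the $B$-adic valuation on $K'$. The residue field of $v_0$ is purely transcendental over the field obtained from $K''$ by adjoining $\sqrt{\beta_{j_0}}$ and the $\sqrt{\beta'_j}$ for $j\in J_m\setminus\{j_0\}$. For $v_1$, one adjoins instead all the $\sqrt{\beta'_j}$, $j\in J_m$. In neither field does $\beta_j\beta'_j$ become a square, for any $j\in J_m$. By Lemma \ref{norms} and (\ref{elementg}), we obtain
\begin{equation}\label{parity}
v_0(g)\text{ is odd},\qquad v_1(g)\text{ is even}.
\end{equation}

We now join $v_0$ to $v_1$. Identify the completion of $\mathcal O$ with $\kappa[[A,B]]$. For a real number $0\leq\theta\leq 1$, let $v_\theta$ be the restriction to $K'$ of the monomial valuation
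\[\sum a_{\mu\mu'}A^\mu B^{\mu'}\longmapsto\min\{\mu(1-\theta)+\mu'\theta:a_{\mu\mu'}\neq 0\}.\]
For $\theta=0,1$ this agrees with the previous definition. Every $v_\theta$ is trivial on $K''$, and $v_\theta(t)=1$ because $t=AB$. For a given power series, the minimum may be taken over a finite set of exponents which does not depend on $\theta$. Hence $\theta\mapsto v_\theta(g)$ is continuous and piecewise affine, with integer coefficients. By (\ref{parity}), it is not constant. We may therefore fix an irrational $\theta$ such that $v_\theta(g)$ is irrational.

The valuation $v=v_\theta$ has value group $\Z\oplus\Z\theta$ and residue field $\kappa$. Since $t,g\in L$, the group $v(L^\times)$ has rank $2$. Applying (\ref{abhyankar}) over $K_1$, we get
\begin{equation}\label{drop}
\trdeg_{K_1}\overline{L}\leq\trdeg_{K_1}L-2=\trdeg_{K_0}L-1.
\end{equation}

Define leading coefficients using $A$ and $B$, so that $\lc(t)=1$. The group $v(L^\times)/\Z$ is cyclic, and we choose $\pi\in L^\times$ whose value generates it. Then $\lc(L^\times)$ is generated by $\overline{L}^\times$ and $\lc(\pi)$. Let $\Sigma'\subseteq\kappa^\times$ be generated by $\lc(\Sigma)$ and $\lc(\pi)$. If $j\in J\setminus J_m$, the constant term of $c_j$ is not a square in $F'$, so $c_j$ is not a square in $\kappa$. Applying $\lc$ to (\ref{hypothesis}) and using Lemma \ref{norms}, we find that
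\[A_j\in\overline{L}^\times\cdot\Sigma'\cdot N_{c_j}(\kappa)\qquad\text{for every }j\in J\setminus J_m.\]

The classes of the $\beta_j,\beta'_j$ for $j\in J\setminus J_m$ remain independent over $F'$. The field $\kappa$ is purely transcendental over the function field of $X_1\times_FF'$, and $\Sigma'$ is generated by $n+1$ elements. Moreover, $|J_i|>(n+1)+(m-1)-i$ for $i<m$. The inductive hypothesis therefore applies over $F'$, to the subfield $\overline{L}F'$ of $\kappa$. It gives $\trdeg_{K_1}\overline{L}\geq m-1$, and we conclude by (\ref{drop}).
\end{proof}

\begin{cor}\label{relative}
Assume that $|J_i|=m-i+1$ for every $i$. If all the $\psi_j$ are defined over an intermediate field $K_0\subseteq L\subseteq K$, then $\trdeg_{K_0}L\geq m$.
\end{cor}

\begin{proof}
The form $\psi_j$ represents an element of $L^\times$, and its non-zero values are the elements of $-b_jA_jN_{c_j}(K)$. Thus (\ref{hypothesis}) holds with $K'=K$ and $\Sigma=\{1\}$.
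\end{proof}

\section{Fields of definition for square classes}\label{squares}

In this section $K_0$ is a finitely generated extension of $k$, and $K=K_0(X)$ is the function field of a geometrically rational $K_0$-variety. We study the subfields of $K$ over which given square classes of $K_0$ are defined.

Let $a_1,\dots,a_s\in K_0^\times$ have linearly independent square classes. These classes remain independent in $K$. Suppose that they are defined over a subfield $L\subseteq K$, and choose $a'_i\in L^\times\cap a_iK^{\times 2}$. The field
\begin{equation}\label{cover}
\widetilde{L}=L\big(\sqrt{a'_1},\dots,\sqrt{a'_s}\big)\subseteq K(\sqrt{a_1},\dots,\sqrt{a_s})
\end{equation}
is a Galois extension of $L$ with group $(\Z/2)^s$. We denote by $Y$ a smooth projective model of $\widetilde{L}$ over $k$ on which $(\Z/2)^s$ acts regularly.

\begin{lemma}\label{uniruled}
If $L\not\subseteq K_0$, then $Y$ is uniruled.
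\end{lemma}

\begin{proof}
Let $k(V)$ be a finite extension of $K_0$ which contains the $\sqrt{a_i}$ and over which $X$ is rational. The inclusion (\ref{cover}) gives a dominant rational map $V\times\PP^N\dashrightarrow Y$, where $N=\dim X$. Since $K_0$ is algebraically closed in $K$, some element of $L$ is transcendental over $K_0$. Thus the map is not constant on a general fiber of $V\times\PP^N\to V$.
\end{proof}

The next two lemmas will be used for Theorem \ref{main1}.

\begin{lemma}\label{curve}
Let $p\in k[x]$ be a separable cubic polynomial such that $p(0)=0$, and let $K_0$ be the function field of the elliptic curve $C$ given by $t^2=p(x)$. Let $L\subseteq K$ be a subfield such that $\trdeg_kL\leq 1$, and over which the square classes of $x$, $t$ and $t-1$ are defined. Then $L$ is the function field of an elliptic curve isogenous to $C$.
\end{lemma}

\begin{proof}
The divisor of $x$ is $2(0,0)-2\infty$, and $x$ is not a square in $K_0$. The functions $t$ and $t-1$ have a pole of order $3$ at $\infty$, and $t(t-1)$ has a simple zero at $(0,0)$. Hence the three square classes are independent. In particular $L\neq k$, and $Y$ is a curve with a faithful action of $(\Z/2)^3$. This group does not embed in $\operatorname{PGL}_2(k)$, so $Y$ is not rational. By Lemma \ref{uniruled}, we have $L\subseteq K_0$.

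This inclusion corresponds to a morphism $f:C\to C'$ of smooth projective curves. Since $K_0$ is algebraically closed in $K$, there are $g_0,g_1,g_2\in L^\times$ which agree with $x,t,t-1$, respectively, up to squares in $K_0$. Let $T\subseteq C'(k)$ be the set of points at which both $g_1$ and $g_2$ have odd order. The points of $f^{-1}(T)$ of odd ramification index are exactly those at which both $t$ and $t-1$ have odd order. There is only one such point, namely $\infty$. In every fiber of $f$, the number of points of odd ramification index is congruent to $\deg f$ modulo $2$. Therefore $|T|\deg f$ is odd, and so is $\deg f$.

It follows that every point of $C'$ has a preimage of odd ramification index. Since $x$ has even order everywhere on $C$, the function $g_0$ has even order everywhere on $C'$. As $g_0$ is not a square, $C'$ is not rational. It is dominated by $C$, so it is an elliptic curve isogenous to $C$.
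\end{proof}

\begin{lemma}\label{involution}
Let $\sigma\neq 1$ be an involution of a smooth projective uniruled surface $S$ over $k$. Then $\sigma$ fixes pointwise at most two curves of positive genus.
\end{lemma}

This is classical; for rational surfaces, see \cite{baylebeauville}.

\begin{proof}
The equivariant minimal model program contracts only rational curves. We may thus assume that $S$ admits an equivariant conic bundle structure, or that the invariant part of its N\'eron--Severi group has rank $1$; see \cite[Example 2.18]{kollarmori}.

In the first case, a curve of positive genus dominates the base. If $\sigma$ fixes such a curve pointwise, it acts trivially on the base, and it has exactly two fixed points on the geometric generic fiber. In the second case, every invariant curve is ample, so any two of them meet. The fixed locus of $\sigma$ is smooth, and so it contains at most one curve.
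\end{proof}

For Theorem \ref{main2} we need to control subfields of larger transcendence degree. We use the following result of Koll\'ar and Zhuang \cite[Corollary 11]{kollarzhuang}: if an abelian $p$-group of rank $s$ acts faithfully on a smooth projective rationally connected variety of dimension $n$, over a field of characteristic zero, then $s\leq 2n$.

\begin{prop}\label{moduli}
Let $K_0=k(t_0,\dots,t_m)$ be a rational function field. Let $L$ be a subfield of $K$ which is algebraically closed in $K$, and let $s>2\trdeg_kL$. Assume that the square classes of $t_i-\lambda$ are defined over $L$, for $0\leq i\leq m$ and $\lambda=1,\dots,s$. Then $K_0\subseteq L$.
\end{prop}

\begin{proof}
Suppose that $t_i\notin L$ for some $i$, and form $\widetilde{L}$ and $Y$ using the $s$ elements $t_i-\lambda$. Let $\Omega$ be an algebraic closure of $k(t_i)$. Then $K\otimes_{k(t_i)}\Omega$ is the function field of a smooth projective $\Omega$-variety $Z$, which maps rationally onto $\PP^m_\Omega$ with geometrically rational generic fiber. By the theorem of Graber, Harris and Starr \cite[Corollary 1.3]{ghs}, $Z$ is rationally connected.

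Every $t_i-\lambda$ is a square in $\Omega$, so $\widetilde{L}\subseteq\Omega(Z)$. Since $t_i$ is transcendental over $\widetilde{L}$ and $k$ is algebraically closed, $\widetilde{L}$ and $\Omega$ are linearly disjoint over $k$. We obtain a dominant rational map $Z\dashrightarrow Y_\Omega$, so $Y_\Omega$ is rationally connected. It carries a faithful action of $(\Z/2)^s$, hence $s\leq 2\dim Y=2\trdeg_kL$. This contradicts the assumption on $s$.
\end{proof}

\section{Proof of Theorem \ref{main1}}

Part (a) is an easy consequence of the Tsen--Lang Theorem, according to which an anisotropic form over a field of transcendence degree $d$ over $k$ has dimension at most $2^d$.

\begin{prop}\label{upper}
Let $q$ and $q'$ be Witt equivalent forms over a field $K$, and let $d=\ed_kq'$. Then
\[\ed_kq\leq\max\{d,2^d-2\}.\]
If $d\leq 2$, then $\ed_kq=d$.
\end{prop}

\begin{proof}
There are a subfield $L\subseteq K$ of transcendence degree $d$ and an anisotropic form $\rho$ over $L$ such that $\rho_K$ is Witt equivalent to $q$. If $\dim q\geq\dim\rho$, then $q$ is the sum of $\rho_K$ and a hyperbolic form, so it is defined over $L$. Otherwise,
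\[\ed_kq\leq\dim q\leq\dim\rho-2\leq 2^d-2.\]
If $d\leq 2$ we obtain $\ed_kq\leq d$, and equality follows by exchanging $q$ and $q'$.
\end{proof}

We now construct the forms of part (b). Set
\[p_1=x(x^2-1),\qquad p_2=x(x^2+3x+3),\qquad p_3=x(x^2+4x+2),\]
and let $C_i$ be the elliptic curve $t^2=p_i(x)$. These curves have $j$-invariants $1728$, $0$ and $8000$, and complex multiplication by $\Q(\sqrt{-1})$, $\Q(\sqrt{-3})$ and $\Q(\sqrt{-2})$. In particular, they are pairwise non-isogenous. Let
\[h=(t^2-p_1(x))(t^2-p_2(x))(t^2-p_3(x)).\]
The square classes of $x$ and $-p_1p_2p_3$ are independent in $k(x)$. We may therefore apply the construction of Section \ref{binary} with $F=k(x)$, $m=|J|=1$, $b=x$ and $b'=h$. Thus $K_0=k(x,t)$, and $K$ is the function field of the $K_0$-variety
\begin{equation}\label{example}
(u^2-xw^2)(u'^2-hw'^2)=t.
\end{equation}
Consider the following forms over $K$:
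\[\psi=(u^2-xw^2)\ang{-x,h},\qquad \xi=\ang{1,-t}\perp h\ang{1,1-t}.\]
By (\ref{witt}), we have $\psi\perp\HH\cong\ang{1,-x,-t,th}$.

View (\ref{example}) as a scheme over $k[x,t]$. Its fiber over the generic point of the plane curve $C_i$ is given by $(u^2-xw^2)u'^2=t$, and is a geometrically rational $k(C_i)$-variety. Let $\kappa_i$ be its function field. We obtain a discrete valuation $v_i$ on $K$, with uniformizer $h$ and residue field $\kappa_i$. The residue forms at $v_i$ are
\begin{equation}\label{resforms}
\psi_0=\ang{-xt},\quad\psi_1=\ang{t},\qquad\xi_0=\ang{1,-t},\quad\xi_1=\ang{1,1-t}.
\end{equation}
Here $\xi_0$ and $\xi_1$ are anisotropic because $t$ and $t-1$ are not squares in $\kappa_i$. It follows that $\psi$ and $\xi$ are anisotropic.

\begin{lemma}\label{three}
Let $\epsilon\in K^\times$, and let $L\subseteq K$ be a subfield over which $\psi$ and $\epsilon\xi$ are defined. Then $\trdeg_kL\geq 3$.
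\end{lemma}

\begin{proof}
Assume that $\trdeg_kL\leq 2$, and let $E_i\subseteq\kappa_i$ be the residue field of $v_i$ on $L$. We apply Lemma \ref{descent} to $\psi$. By (\ref{resforms}), we see that $\trdeg_kE_i\leq 1$, and that the square class of $xt$ is defined over $E_i$. The residue forms of $\epsilon\xi$ are scalar multiples of $\xi_0$ and $\xi_1$, in some order. Applying Lemma \ref{descent}(c) to $\epsilon\xi$ and taking determinants, we see that the square classes of $t$ and $t-1$ are also defined over $E_i$.

By Lemma \ref{curve}, applied to the extension $\kappa_i/k(C_i)$, the field $E_i$ is the function field of an elliptic curve isogenous to $C_i$. Therefore $\trdeg_kL=2$, and $v_1,v_2,v_3$ restrict to divisorial valuations on $L$. These restrictions are pairwise inequivalent, because the $C_i$ are pairwise non-isogenous.

Taking the determinant of $\psi$, we find an element $c\in L^\times$ in the square class of $xh$. As in Section \ref{squares}, let $Y$ be a smooth projective model of $L(\sqrt c)$ on which the Galois involution $\sigma$ acts regularly. Since $v_i(c)$ is odd, the extension $L(\sqrt c)/L$ is ramified at $v_i$. Thus $v_i$ extends uniquely to $L(\sqrt c)$, with residue field $E_i$, and $\sigma$ acts trivially on this residue field. Every exceptional divisor over a smooth surface is rational, so the center of the extended valuation on $Y$ is a curve with function field $E_i$.

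We have found three curves of genus $1$ on $Y$ which are pointwise fixed by $\sigma$. By Lemma \ref{involution}, $Y$ is not uniruled. By Lemma \ref{uniruled}, we have $L\subseteq K_0$. Then $\psi$ is defined over $K_0$, which contradicts Corollary \ref{relative}.
\end{proof}

\begin{prop}\label{gapone}
Let $d\geq 3$ and $r=d-2$. The form
\[q=\psi\perp z_1\xi\perp\ang{z_2,\dots,z_r}\]
over $K(z_1,\dots,z_r)$ is anisotropic of dimension $d+3$. We have $\ed_kq=d+1$ and $\ed_k(q\perp\HH)=d$.
\end{prop}

\begin{proof}
The form $q$ is of type (\ref{package}), so it is anisotropic. It is defined over the field $K_0(u^2-xw^2,z_1,\dots,z_r)$, and $q\perp\HH$ is defined over $K_0(z_1,\dots,z_r)$. This gives the upper bounds.

Let $L$ be a field of definition for $q$, and let $\overline{L}\subseteq K$ be its residue field for the lexicographic valuation. By Lemma \ref{descent}(c), $\psi$ and a scalar multiple of $\xi$ are defined over $\overline{L}$. By Lemma \ref{descent}(a) and Lemma \ref{three},
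\[\trdeg_kL\geq\trdeg_k\overline{L}+r\geq 3+r=d+1.\]

Now let $L$ be a field of definition for $q\perp\HH$. By Lemma \ref{descent}(b), a scalar multiple of $\xi$ is Witt equivalent to a form defined over $\overline{L}$. Hence there is an anisotropic form of dimension at least $4$ over $\overline{L}$. By the Tsen--Lang Theorem $\trdeg_k\overline{L}\geq 2$, and so $\trdeg_kL\geq 2+r=d$.
\end{proof}

\section{Proof of Theorem \ref{main2}}

Theorem \ref{main2} is a consequence of the following more precise statement.

\begin{prop}\label{gap}
Let $m,r\geq 1$ be integers such that
\begin{equation}\label{count}
\frac{(m+1)(9m+2)}{2}+r\leq 2^r.
\end{equation}
There exists a form $q'$ over a finitely generated extension of $k$, with anisotropic part $q$, such that
\[\ed_kq'=m+r+1,\qquad\ed_kq\geq 2m+r+1.\]
\end{prop}

\begin{proof}
We apply the construction of Section \ref{binary} with $F=k(t_0)$ and $|J_i|=m-i+1$. For the $b_j$ and $b'_j$ we take pairwise distinct elements $t_0-\mu$ of $F$, with $\mu\in\Z$. Thus $K_0=k(t_0,\dots,t_m)$. Consider the anisotropic forms
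\begin{equation}\label{list}
\psi_j\quad(j\in J),\qquad\ang{t_i-\lambda}\quad(0\leq i\leq m,\ \lambda=1,\dots,4m+1)
\end{equation}
over $K$. Their number is
\[\frac{m(m+1)}{2}+(m+1)(4m+1)=\frac{(m+1)(9m+2)}{2}.\]
By (\ref{count}), we may label them as $q_\nu$, for distinct $\nu\in(\Z/2)^r\setminus\{e_1,\dots,e_r\}$. We set $q_{e_i}=\ang{1}$ for $i=1,\dots,r$, and $q_\nu=0$ for the remaining $\nu$. Let $q$ be the form (\ref{package}) over $K(z_1,\dots,z_r)$, and let $q'$ be the sum of $q$ and $|J|$ hyperbolic planes.

Let $L$ be a field of definition for $q$, and suppose that $\trdeg_kL\leq 2m+r$. Let $M$ be the algebraic closure of $\overline{L}$ in $K$. By Lemma \ref{descent}, we have $\trdeg_kM\leq 2m$, and the forms $\epsilon^\nu q_\nu$ are defined over $M$, for suitable $\epsilon_1,\dots,\epsilon_r\in K^\times$. Taking $\nu=e_i$, we see that the square class of $\epsilon_i$ is defined over $M$. Hence all the forms (\ref{list}) are defined over $M$. Proposition \ref{moduli}, with $s=4m+1$, shows that $K_0\subseteq M$. By Corollary \ref{relative},
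\[\trdeg_kM=\trdeg_kK_0+\trdeg_{K_0}M\geq(m+1)+m.\]
This is a contradiction, so $\ed_kq\geq 2m+r+1$.

By (\ref{witt}), $q'$ is obtained from $q$ by replacing every $\psi_j$ with $\varphi_j$. Thus $q'$ is defined over $K_0(z_1,\dots,z_r)$, and $\ed_kq'\leq m+r+1$. Suppose that $q'$ is defined over a field $L$ with $\trdeg_kL\leq m+r$, and define $M$ as before. Then $\trdeg_kM\leq m$. Since $-1$ is a square, Witt equivalent forms have the same determinant. Applying Lemma \ref{descent}(b) and taking determinants, we see that the square classes of the $\epsilon_i$, and then those of the $t_i-\lambda$, are defined over $M$. Proposition \ref{moduli} gives $K_0\subseteq M$, which is impossible because $\trdeg_kK_0=m+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Set $r=\lceil\log_2(5d^2)\rceil$ and $m=d-r-1$. Since $r\leq 2\log_2d+4$, it suffices to find $q'$ and $q$ such that $\ed_kq'=d$ and $\ed_kq\geq 2d-r-1=d+m$.

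If $m\leq 0$, we take $q=q'=\ang{z_1,\dots,z_d}$ over $k(z_1,\dots,z_d)$. This form has essential dimension $d$, by Lemma \ref{descent}(a). If $m\geq 1$, then
\[\frac{(m+1)(9m+2)}{2}+r\leq 5(m+r+1)^2=5d^2\leq 2^r,\]
and Proposition \ref{gap} provides the required forms.
\end{proof}

\end{document}
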